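# Pointwise regularity of invariant densities of piecewise expanding maps: an exact criterion and a zero–infinity law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Contreras and Dolgopyat proved that the invariant density of a mixing piecewise expanding unimodal map has a Taylor expansion outside a set of Hausdorff dimension zero. We extend this to all piecewise expanding interval maps. For unimodal maps with infinite critical orbit we determine the exceptional set exactly, at every order. For almost every map in a transversal family, in particular for almost every tent map, we compute its Hausdorff measure for all gauges g: it is zero or infinite according as ∫₀¹ g(r) dr/r converges or diverges. The same law holds for the set of points with a prescribed Hölder exponent.

## 1. Introduction

### 1.1. Definitions

Fix an integer $k\ge1$. A map $f$ of a compact interval $I$ is *piecewise expanding* if $I$ is divided into $d<\infty$ intervals, on each of which $f$ extends to a $C^{k+1}$ map of the closure with $1<\lambda\le|f'|\le\Lambda$. Neither continuity nor mixing is assumed.

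Let $\mu=\rho\,dx$ be any absolutely continuous invariant probability. Thus $\mathcal L\rho=\rho$, where $\mathcal L\varphi(x)=\sum_{fz=x}\varphi(z)/|f'(z)|$. By [LaY], $\rho$ has bounded variation. We extend it by zero to $\mathbb R$ and take the right-continuous version.

We call $f$ *unimodal* if it is continuous and has two branches of opposite orientation, meeting at a turning point $c$. Then $\mu$ is unique [LiY]. In this case we take $I=[0,1]$ and put
$$c_n=f^n(c),\qquad D_n=|Df^{n-1}(c_1)|.$$

For $s>0$, write $\rho\in C^s(x)$ if $\rho(x')-Q(x')=O(|x'-x|^s)$ as $x'\to x$, for some polynomial $Q$. Write $\rho\in C_o^s(x)$ if this holds with $o$ in place of $O$. Thus $C^1_o(x)$ is differentiability at $x$, and $C_o^k(x)$ is the Whitney differentiability of [CD]. The Hölder exponent is $h(x)=\sup\{s:\rho\in C^s(x)\}$, with $\sup\emptyset=0$. Set
$$N_s=\{x:\rho\notin C_o^s(x)\},\qquad E_s=\{x\in N_s:\rho\in C^s(x)\},\qquad E_0=\{x:h(x)=0\}.$$
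Then $h=s$ on $E_s$, and $E_0\cup E_s\subset N_s\subset N_k$ for $0<s\le k$.

A *gauge* is a continuous nondecreasing $g:(0,\infty)\to(0,\infty)$ with $g(0+)=0$ and $g(r)/r$ nonincreasing. Its Hausdorff measure is $\mathcal H^g$. We call $g$ *convergent* if $\int_0^1g(r)\,dr/r<\infty$, and *divergent* otherwise. For any $A>0$ and $0<\beta<1$, convergence is equivalent to $\sum_n g(A\beta^n)<\infty$.

Lebesgue measure is written $|\cdot|$, and $B(x,r)=(x-r,x+r)$.

### 1.2. Previous results

Szewc [Sz] proved that $\rho$ is $C^k$ off the closure of the critical orbits. That closure typically contains intervals. Baladi [Ba] decomposed $\rho$, for unimodal maps, into a regular part and jumps along the critical orbit. To my knowledge, the best pointwise results are those of Contreras and Dolgopyat [CD]. For mixing unimodal maps they show:

1. $N_k$ has Hausdorff dimension zero.
2. $N_1$ is uncountable if the critical orbit is dense.
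3. Off the critical orbit, $\rho$ is differentiable at $x$ if $|x-c_n|\ge\beta^n$ for all large $n$, where $\beta>\max(\vartheta,1/\lambda)$ and $\vartheta$ is the mixing rate. It is not differentiable at $x$ if $|x-c_n|\le\beta^n$ infinitely often, where $\beta<1/\Lambda$.

Later, Butterley, Canestrari and Jain [BCJ] built Banach spaces adapted to jumps along discontinuity orbits of piecewise $C^\infty$ maps, in order to study the essential spectrum.

### 1.3. Results

Let $S$ be the set of the $2d$ one-sided endpoints of the branch domains. For $a\in S$, interpret $f^m(a)$ and $Df^m(a)$ as one-sided limits. Let $P=\{f^m(a):a\in S,\ m\ge1\}$. For $y\in P$ let $n(y)$ be the least $m\geq 1$ with $y\in f^m(S)$, and put
$$W(y)=\sum_{a\in S,\ m\ge1:\ f^m(a)=y}|Df^m(a)|^{-1}\le C\lambda^{-n(y)}.$$
At most $2d$ points share a value of $n(y)$.

**Theorem 1.** Let $f$ be any piecewise expanding map, and let $\lambda^{-1/k}<\beta<1$.

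(a) There are $G\in C^k(\mathbb R)$ and polynomials $Q_y(x)=\sum_{j=0}^kb_j(y)(x-y)^j$, with $|b_j(y)|\le CW(y)$, such that
$$\rho(x)=G(x)+\sum_{y\in P,\ y\le x}Q_y(x)\qquad(x\in\mathbb R).$$

(b) If $x\notin P$ and $|x-y|\ge\beta^{n(y)}$ for all but finitely many $y\in P$, then $\rho\in C^k_o(x)$. Hence $\mathcal H^g(N_k)=0$ for every convergent gauge, and in particular $\dim_HN_k=0$.

(c) For every $\eta\in(0,1)$, $\rho$ agrees with a function in $C^k(\mathbb R)$ outside $\bigcup_{y\in P}B(y,\eta\beta^{n(y)})$.

The next theorem closes the gap in item 3. The mixing rate plays no role.

**Theorem 2 (exact criterion).**

(a) For any piecewise expanding map, the discontinuities of $\rho$ consist of a finite set and at most $2d$ disjoint infinite orbits $\{f^nz_i\}_{n\ge0}$ avoiding the partition points. The density is differentiable at $x\notin P$ if and only if $|Df^n(z_i)|\,|x-f^nz_i|\to\infty$ for every $i$.

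(b) Let $f$ be unimodal with infinite critical orbit. Then $\rho$ is discontinuous at every $c_n$, $n\ge1$. At every other point $x$, and for $0<s\le k$,
$$\rho\in C_o^s(x)\iff D_n|x-c_n|^s\to\infty,$$
$$\rho\in C^s(x)\iff \liminf_n D_n|x-c_n|^s>0.$$
In particular, for such $x\in(0,1)$,
$$\min\{h(x),k\}=\min\Big\{\liminf_n\frac{\log D_n}{-\log|x-c_n|},\ k\Big\}.$$

By a *family* we mean unimodal maps $f_t$, with $t$ in an open interval $\Sigma$ and a common turning point $c$, such that $(t,x)\mapsto f_t(x)$ is $C^2$ on $\Sigma\times[0,c]$ and on $\Sigma\times[c,1]$. As usual, a parameter $t$ is *transversal* if $c$ is not periodic for $f_t$ and
$$\Theta(t):=\sum_{j\ge0}\frac{(\partial_tf_t)(c_j)}{Df_t^j(c_1)}\ne0 .$$

**Theorem 3 (zero–infinity law).** In any family, almost every transversal parameter has the following property. For every gauge $g$, every $s\in[0,k]$ and every open set $U$ with $\mu(U)>0$,
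$$\mathcal H^g(E_s\cap U)=\mathcal H^g(N_1\cap U)=\mathcal H^g(N_k\cap U)=\begin{cases}0&\text{if }\int_0^1g(r)\,\frac{dr}r<\infty,\\[2pt] \infty&\text{if }\int_0^1g(r)\,\frac{dr}r=\infty.\end{cases}$$
This applies to the tent map $f_t(x)=t\min(x,1-x)$ for almost every $t\in(1,2)$, with $k$ arbitrary.

The exceptional set of parameters does not depend on $g$, $s$ or $U$. For $g(r)=(\log\frac1r)^{-\alpha}$ near $0$, the measure is infinite when $0<\alpha\le1$ and zero when $\alpha>1$. So all these sets have logarithmic dimension exactly one, and the class of gauges in Theorem 1(b) cannot be enlarged.

We also strengthen item 2 without excluding any parameters.

**Theorem 4.** Let $f$ be unimodal with infinite critical orbit, and let $\Omega$ be the set of limit points of that orbit.

(a) If the orbit is dense in an interval $U$, then $E_s\cap U$ is uncountable for every $s\in[0,k]$.

(b) If some $c_n$ lies in $\Omega$, then $\Omega$ is perfect and $E_0$ contains a dense $G_\delta$ subset of $\Omega$. In particular $N_1$ is uncountable. It has packing dimension one if the orbit is dense in an interval.

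The main new results are Theorems 2–4. Theorem 1(a) is a tool in the spirit of [Sz, Ba, BCJ], and the covering argument in Theorem 1(b) is that of [CD].

Besides the facts quoted from [LaY] and [LiY], we use the following result.

**Mass Transference Principle** ([BV, Theorem 3], for an interval). *Let $Y$ be a nondegenerate compact interval, $y_n\in Y$, $r_n\to0$, and let $g$ be a gauge. If almost every point of $Y$ lies in infinitely many $\overline B(y_n,g(r_n))$, then $\mathcal H^g(Y\cap\limsup\overline B(y_n,r_n))=\mathcal H^g(Y)$.*

## 2. Proof of Theorem 1

Let $\mathcal Z_n$ be the set of nonempty open cylinders of length $n$, with $\mathcal Z_0=\{\operatorname{int}I\}$. For $Z\in\mathcal Z_n$ let $\psi_Z:f^nZ\to Z$ be the inverse branch. Put $u_Z=|\psi_Z'|$ and $w_Z=\sup u_Z\le\lambda^{-n}$.

**Lemma 5.** There are a constant $C$ and a modulus of continuity $\varpi$, independent of $n$ and $Z\in\mathcal Z_n$, such that:

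(i) $w_Z\le C\inf u_Z$, $\ \|u_Z\|_{C^k}\le Cw_Z$, and $u_Z^{(k)}$ has modulus of continuity $w_Z\varpi$.

(ii) $\sum_{Z\in\mathcal Z_n}w_Z\le C$.

(iii) For $n\ge1$ the endpoints of $f^nZ$ lie in $P$, and for $y\in P$ we have $\sum_{Z\in\mathcal Z_n:\ y\in\partial f^nZ}w_Z\le CW(y)$.

*Proof.* (i) Write $\psi_Z=\psi_n$, where $\psi_0=\mathrm{id}$, $\psi_m=\phi_m\circ\psi_{m-1}$, and each $\phi_m$ is an inverse branch of $f$. Then
$$\log u_Z=\sum_{m=1}^n\ell_m\circ\psi_{m-1},\qquad \ell_m=\log|\phi_m'|,$$
and the $\ell_m$ belong to a finite set of $C^k$ functions.

Suppose, for some $1\le j\le k$, that $|\psi_m^{(i)}|\le C\lambda^{-m}$ for $1\le i\le j$, uniformly over all such compositions. This is true for $j=1$. By the chain rule, the derivatives of $\ell_m\circ\psi_{m-1}$ of orders $1,\dots,j$ are $O(\lambda^{-m})$. So those of $\log u_Z$ are uniformly bounded. Exponentiating gives $|u_Z^{(i)}|\le Cu_Z$ for $i\le j$, which yields the hypothesis for $j+1$. This induction proves the first two assertions.

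Every term in the chain-rule expansion of $(\ell_m\circ\psi_{m-1})^{(k)}$ has Lipschitz constant $O(\lambda^{-m})$, except possibly $(\ell_m^{(k)}\circ\psi_{m-1})(\psi_{m-1}')^k$. That term has modulus $C\lambda^{-m}(\varpi_0(r)+r)$, where $\varpi_0$ is a common modulus for the $\ell_m^{(k)}$. Hence the functions $(\log u_Z)^{(k)}$ have a common modulus. Since $u_Z^{(k)}/u_Z$ is a fixed polynomial in the first $k$ derivatives of $\log u_Z$, the third assertion follows.

(ii) Call the sum $\sigma_n$. Choose $p$ with $\lambda^{-p}\le1/4$, and let $\eta$ be the least length of an element of $\mathcal Z_p$. Each element of $\mathcal Z_{n+p}$ inside $Z$ has weight at most $w_Z/4$. If $|f^nZ|<\eta$, there are at most two of them. Otherwise there are at most $d^p$, and $w_Z\le C|Z|/\eta$ by (i). Hence $\sigma_{n+p}\le\sigma_n/2+C$.

(iii) Let $y$ be an endpoint of $f^nZ$. The corresponding one-sided endpoint of $Z$ is mapped to some $a\in S$ by some $f^l$ with $0\le l<n$. So $y=f^m(a)$, where $m=n-l\ge1$.

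Given $(a,m)$, the last $m$ symbols of $Z$ are those of $a$. Thus $Z$ is determined by the cylinder $Z'\in\mathcal Z_{n-m}$ containing it. Also $w_Z\le Cu_Z(y)\le Cw_{Z'}/|Df^m(a)|$. Sum over $Z'$ using (ii), and then over $(a,m)$. ∎

**Proof of (a).** Let $\bar\rho_Z\le\|\rho\|_\infty$ be the average of $\rho$ on $Z$, and set
$$R_n=\mathcal L^n\Big(\sum_{Z\in\mathcal Z_n}\bar\rho_Z1_Z\Big)=\sum_{Z\in\mathcal Z_n}\bar\rho_Z\,u_Z1_{f^nZ}\quad\text{a.e.}$$
The cylinders shrink uniformly, and $\mathcal L$ is an $L^1$ contraction fixing $\rho$. So $R_n\to\rho$ in $L^1$.

If $f^nZ=(y,y')$, let $T_y,T_{y'}$ be the Taylor polynomials of order $k$ of $u_Z$ at the endpoints. The function
$$G_Z=u_Z1_{[y,y')}-T_y1_{[y,\infty)}+T_{y'}1_{[y',\infty)}$$
is $C^k$ on $\mathbb R$ and vanishes to the left of $I$. Its $k$-th derivative is constant on each side of $[y,y']$, so it has modulus $w_Z\varpi$ on all of $\mathbb R$.

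Put $G_n=\sum_Z\bar\rho_ZG_Z$. Then, almost everywhere,
$$R_n=G_n+\sum_{y\in P}Q_{y,n}1_{[y,\infty)},$$
where the $Q_{y,n}$ are polynomials of degree at most $k$. By Lemma 5(i) and (iii), their coefficients in powers of $x-y$ are bounded by $CW(y)$. By Lemma 5(ii), the $G_n^{(k)}$ are equicontinuous.

By Arzelà–Ascoli and a diagonal argument, there is a subsequence along which $G_n$ converges in $C^k$ on compact sets and every coefficient of every $Q_{y,n}$ converges. Since $\sum_yW(y)<\infty$, the right side converges locally uniformly to an expression of the form stated in (a). This expression is right-continuous and equals $\rho$ almost everywhere, hence everywhere. ∎

If all branches are affine, the construction gives $G=0$ and constant $Q_y$.

For $x\notin P$, put $G_x=G+\sum_{y\le x}Q_y$. This is $G$ plus a polynomial, so it is $C^k$. Let $\langle x,x'\rangle$ denote $(x,x']$ if $x<x'$ and $(x',x]$ otherwise. Part (a) gives
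$$\rho(x')=G_x(x')\pm\sum_{y\in P\cap\langle x,x'\rangle}Q_y(x').\tag{1}$$

**Proof of (b).** If the sum in (1) is nonempty, let $n$ be the least value of $n(y)$ in it. Since $x\notin P$, we have $n\to\infty$ as $x'\to x$. So eventually $|x'-x|\ge\beta^n$. The sum is $O(\lambda^{-n})=o(\beta^{kn})$, and therefore $\rho\in C_o^k(x)$.

It follows that $N_k\subset P\cup\limsup_yB(y,\beta^{n(y)})$. The set $P$ is countable, and $\sum_yg(2\beta^{n(y)})<\infty$ for convergent $g$. Hence $\mathcal H^g(N_k)=0$. ∎

**Proof of (c).** Take a smooth $\chi$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. The required function is
$$G(x)+\sum_{y\in P}Q_y(x)\,\chi\Big(\frac{x-y}{\eta\beta^{n(y)}}\Big).$$
The series converges in $C^k$ on compact sets, where its terms have norm $O(\eta^{-k}(\lambda\beta^k)^{-n(y)})$. ∎

**Remark.** The regularity of $G$ is optimal. Let $H$ be any $C^{k+1}$ diffeomorphism of $[0,1]$ that is $C^1$-close to the identity, and let $f_2$ be the full tent map. Then $H^{-1}\circ f_2\circ H$ has density $H'$. In particular $\rho^{(k)}$ need not have bounded variation, so the top-order assertion of [CD, Theorem 1.1] needs an additional hypothesis. We do not use that theorem.

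## 3. Proof of Theorem 2

Let $J(y)=\rho(y+)-\rho(y-)$. By Theorem 1(a), $J=b_0$ on $P$ and $J=0$ elsewhere. We follow the jumps along orbits, as in [Ba, BCJ].

The orbit of $a\in S$, viewed as a sequence of one-sided points, is either finite or without repetitions. In the second case it eventually avoids the partition points and becomes an ordinary infinite orbit. Two such ordinary orbits are disjoint or have a common tail. Choosing a point $z_i$ on each common tail, we obtain
$$P=F\sqcup O_1\sqcup\dots\sqcup O_q,\qquad O_i=\{f^nz_i\}_{n\ge0},\quad q\le 2d.$$
Here $F$ is finite, the $O_i$ avoid the partition points, and any orbit from $S$ that meets $O_i$ enters it at $z_i$. Therefore
$$W(f^nz_i)=W(z_i)/|Df^n(z_i)|.$$

For $n\ge1$, the point $f^nz_i$ is not an endpoint of a branch image, and its only preimage in $P$ is $f^{n-1}z_i$. Taking one-sided limits in $\rho=\mathcal L\rho$ and iterating gives
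$$J(f^nz_i)=J(z_i)/Df^n(z_i).$$
Call $O_i$ *active* if $J(z_i)\ne0$. On an active orbit, $|J|$ is a positive constant times $W$. On the other orbits, $J=0$.

**Lemma 6.** Let $x\notin P$ and $0<s\le k$. Assume that $s\le1$ or that every $O_i$ is active. Then $\rho\in C_o^s(x)$ if and only if $W(y)=o(|y-x|^s)$ along every active orbit. The same holds with $C^s(x)$ and $O$.

*Proof.* Necessity is the familiar bound on regularity by nearby jumps (compare [J]). If $\rho(x')-Q(x')=o(|x'-x|^s)$, then taking limits on both sides of $y$ gives $J(y)=o(|y-x|^s)$ as $y\to x$. For orbit points staying away from $x$, it suffices that $W\to0$ along the orbit.

For sufficiency use (1). The finite set $F$ contributes nothing when $x'$ is near $x$. Since $W$ decreases geometrically along each orbit, an active orbit contributes $O(W(y))$, where $y$ is its first point in $\langle x,x'\rangle$. The index of $y$ tends to infinity as $x'\to x$, and $|y-x|\le|x'-x|$. So this contribution is $o(|x'-x|^s)$.

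On an inactive orbit $b_0=0$, so its contribution is at most
$$C|x'-x|\sum_{y\in P\cap\langle x,x'\rangle}W(y)=o(|x'-x|).$$
This suffices when $s\le1$. Finally $G_x\in C^k$. The proof for $O$ is identical. ∎

The case $s=1$ proves Theorem 2(a), where we retain only the active orbits.

For (b), we may assume by reflection that $c$ is a maximum. Expansion gives $c_2<c<c_1$ and $f(x)\ge\lambda x$ on $[0,c]$. So $[c_2,c_1]$ is invariant and every point of $(0,1)$ eventually enters it. Thus it carries $\mu$. We restrict $f$ to it, so that $P=\{c_n:n\ge1\}$ and $W(c_n)\asymp1/D_n$. The $c_n$ are distinct, and $\rho$ is continuous at $c\notin P$.

Extend the two inverse branches to strictly monotone $C^1$ maps $\phi_\pm$ on $(-\infty,c_1]$. Since $\rho$ vanishes outside $[c_2,c_1]$, we have $\rho=\sum_\pm(\rho\circ\phi_\pm)|\phi_\pm'|$ almost everywhere on $(-\infty,c_1)$. Taking one-sided limits gives
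$$J(c_1)=-\rho(c)\Big(\frac1{|f'(c-)|}+\frac1{|f'(c+)|}\Big),\qquad J(c_n)=\frac{J(c_1)}{Df^{n-1}(c_1)}.\tag{2}$$

Suppose $\rho(c)=0$. Then $\rho$ is continuous on $\mathbb R$ by (2), so $U=\{\rho>0\}$ is a nonempty open set not containing $c$. By continuity, $\rho(fx)|f'(x)|\ge\rho(x)$ for all $x\in U$, so $f(U)\subset U$. The iterates of an interval in $U$ therefore never meet $c$, and their lengths grow at least like $\lambda^n$. This is impossible.

Hence every $J(c_n)$ is nonzero, and Lemma 6 applies for all $s\le k$. This proves (b). ∎

## 4. Typical critical orbits are well spread

Write $\underline d$ for the lower density of a set of positive integers. For a unimodal map put
$$\mathcal S_\varepsilon=\{n:\ |c_n-c_m|\ge\varepsilon/n\text{ for all }1\le m<n\}.$$
Call the critical orbit *well spread* if

- **(E)** $\frac1N\sum_{n\le N}\delta_{c_n}\to\mu$ weakly, and
- **(S)** $\underline d(\mathcal S_\varepsilon)\to1$ as $\varepsilon\to0$.

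Such an orbit is infinite.

**Proposition 7.** For almost every transversal parameter of a family, the critical orbit is well spread.

Property (E) is due to Bruin [Br] for tent maps and to Schnellmann [Sc] for transversal families of mixing maps. Our proof uses the idea, from [BC] and [Sc], of estimating joint events at widely separated times. The additional conclusion is (S), which is separation at the optimal scale $1/n$. We prove both properties.

It suffices to work in a neighbourhood $\Sigma_0$ of a transversal parameter $t_0$, since countably many such neighbourhoods cover all transversal parameters. We take $\lambda,\Lambda$ uniform on $\Sigma_0$.

### Step 1: derivatives and distortion

An *$n$-interval* is an open interval $\omega\subset\Sigma_0$ on which $c_j(t)\ne c$ for $1\le j<n$. On such an interval the chain rule gives
$$\frac{c_n'(t)}{Df_t^{n-1}(c_1)}=\sum_{j=0}^{n-1}\frac{(\partial_tf_t)(c_j)}{Df_t^j(c_1)} .$$
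The terms are uniformly $O(\lambda^{-j})$, and any fixed finite number of them are continuous near $t_0$. Since $\Theta(t_0)\neq0$, we can choose $n_0$ and then shrink $\Sigma_0$ so that it is an $n_0$-interval and
$$C^{-1}D_n\le|c_n'|\le CD_n\tag{3}$$
on all $n$-intervals with $n\ge n_0$. The upper bound holds for all $n\ge1$. Consequently, on an $n$-interval $\omega$ with $n\ge n_0$, the function $c_n$ is strictly monotone and
$$|c_m'|\le C_0\lambda^{m-n}|c_n'|\qquad(1\le m\le n).\tag{4}$$

Since $|c_n(\omega)|\le1$, we get $|\omega|\le C\lambda^{-n}$ and $|c_m(\omega)|\le C_0\lambda^{m-n}$. The oscillation of $\log D_n$ on $\omega$ is thus at most $C\sum_{m<n}(|c_m(\omega)|+|\omega|)\le C$. By (3),
$$v_n(\omega):=\sup_\omega\frac1{|c_n'|}\le C\frac{|\omega|}{|c_n(\omega)|}.\tag{5}$$

Fix $p$ with $C_0\lambda^{-p}\le1/4$. As $c$ is not periodic at $t_0$, we may shrink $\Sigma_0$ again and find $\eta>0$ such that
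$$f_t^i(x)\ne c\qquad(t\in\Sigma_0,\ |x-c|\le\eta,\ 1\le i\le p).\tag{6}$$

### Step 2: a growth estimate

Let $\mathcal F$ be a finite family of disjoint $n$-intervals, $n\ge n_0$, of total length $|\mathcal F|$. For $n'\ge n$, cut its members at the parameters where $c_j=c$ for some $n\le j<n'$. By monotonicity, each step cuts each interval at most once. Let $V_{n'}(\mathcal F)$ be the sum of $v_{n'}$ over the resulting $n'$-intervals. We claim that
$$V_{n+l}(\mathcal F)\le C_1\big(2^{-l/p}V_n(\mathcal F)+|\mathcal F|\big)\qquad(l\ge0).\tag{7}$$

By (3), there is $\eta'>0$ with the following property: if $|c_n(\omega)|\le\eta'$ and $\omega$ is an $(n+i)$-interval with $0\le i<p$, then $|c_{n+i}(\omega)|\le\eta$. Applying (6) at the time of the first cut, we see that an $n$-interval with $|c_n(\omega)|\le\eta'$ is cut at most once in $p$ steps. By (4), it contributes at most $v_n(\omega)/2$ to $V_{n+p}$.

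Any other interval contributes at most $2^pC|\omega|/\eta'$, by (5). Hence $V_{n+p}\le V_n/2+C|\mathcal F|$. Iterating, and using $V_{n+i}\le2^pC_0V_n$ for $i<p$, gives (7).

### Step 3: rare events

**Lemma 8.** For every $\delta>0$ there is $\varepsilon>0$ with the following property. For all large $N$ and $n_0\le n\le N$, let $A_{N,n}\subset\Sigma_0$ be open. Suppose its intersection with any $n$-interval $\omega$ consists of at most $N$ intervals, of total length at most $\varepsilon v_n(\omega)$. Then for almost every $t\in\Sigma_0$,
$$\limsup_{N\to\infty}\frac1N\#\{n_0\le n\le N:t\in A_{N,n}\}\le\delta.$$

*Proof.* Choose $\varepsilon$ with $(2C_1\varepsilon)^{\delta/2}\le1/4$. Put $L=\lceil\sqrt N\rceil$, and take times $n_0\le n_1<\dots<n_q\le N$ with $n_{i+1}-n_i\ge L$ for $i\ge1$.

Start with $\mathcal F_0=\{\Sigma_0\}$. Obtain $\mathcal F_i$ by cutting $\mathcal F_{i-1}$ into $n_i$-intervals and taking the components of their intersections with $A_{N,n_i}$. With $\zeta_i=V_{n_i}(\mathcal F_{i-1})$, the hypothesis gives
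$$V_{n_i}(\mathcal F_i)\le N\zeta_i,\qquad|\mathcal F_i|\le\varepsilon \zeta_i.$$
By (7), $\zeta_1\le C$ and, for large $N$,
$$\zeta_{i+1}\le C_1(N2^{-L/p}+\varepsilon)\zeta_i\le2C_1\varepsilon \zeta_i .$$
Therefore $|\bigcap_iA_{N,n_i}|=|\mathcal F_q|\le C(2C_1\varepsilon)^q$.

Suppose $t$ belongs to more than $\delta N$ of the sets $A_{N,n}$. For large $N$, at least $q=\lceil\delta L/2\rceil$ of these indices lie in one residue class modulo $L$. Each class has at most $L$ elements in $[1,N]$, hence at most $2^L$ subsets. So the set of such $t$ has measure at most
$$CL2^L(2C_1\varepsilon)^{\delta L/2}\le CL2^{-L}.$$
This is summable in $N$, and the Borel–Cantelli lemma applies. ∎

### Step 4: proof of Proposition 7

Let $\delta$ run through a sequence tending to zero, with $\varepsilon=\varepsilon(\delta)$ from Lemma 8.

For (E), take $A_{N,n}=\{t:c_n(t)\in U\}$, where $U$ is a finite union of open intervals with rational endpoints and $|U|\le\varepsilon$. There are countably many choices. So, for almost every $t$, every weak limit $\nu$ of the empirical measures satisfies $\nu(U)\le\delta$ for all such $\delta$ and $U$. By exhaustion, the same holds for all open $U$ with $|U|\le\varepsilon$. Thus $\nu$ is absolutely continuous. It is invariant because $f_t$ is continuous, so $\nu=\mu$ by uniqueness.

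For (S), take
$$A_{N,n}=\{t:\ |c_n(t)-c_m(t)|<\varepsilon/(4N)\text{ for some }1\le m\le n-p\}.$$
On an $n$-interval $\omega$, (4) gives $|(c_n-c_m)'|\ge\frac34|c_n'|$. Each $m$ therefore contributes at most one interval, of length at most $\varepsilon v_n(\omega)/N$. So Lemma 8 applies.

It remains to treat $n-p<m<n$. If $|c_n-c_m|<\varepsilon/(4N)$ for such an $m$, then $c_m$ lies in the closed set
$$\{x:|f_t^ix-x|\le\varepsilon/(4N)\text{ for some }1\le i<p\}.$$
As $N\to\infty$, these sets decrease to the finite set of periodic points of period less than $p$. By (E), only $o(N)$ indices $n\le N$ are affected.

Hence, for almost every $t$, all but at most $(\delta+o(1))N$ indices $n\le N$ satisfy $|c_n-c_m|\ge\varepsilon/(4N)$ for all $1\le m<n$. Those with $n\ge\delta N$ belong to $\mathcal S_{\varepsilon\delta/4}$. So $\underline d(\mathcal S_{\varepsilon\delta/4})\ge1-2\delta$, which proves (S). ∎

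## 5. Approximation by the critical orbit

For all $m,N\geq 1$ and $R>0$,
$$\#\{n\in\mathcal S_\varepsilon:\ m<n\le N,\ |c_n-c_m|<R\}\le2RN/\varepsilon.\tag{8}$$
Indeed, the points counted, together with $c_m$, are $\varepsilon/N$-separated and lie in an interval of length $2R$.

**Lemma 9.** Suppose the critical orbit is well spread. Let $e_n\downarrow0$ with $\sum e_n=\infty$, and put $B_n=B(c_n,e_n)$. Then for every $\mathcal A\subset\mathbb N$,
$$\mu\Big(\limsup_{n\in\mathcal A}B_n\Big)\ge\underline d(\mathcal A).$$

*Proof.* We have $\underline d(\mathcal A\cap\mathcal S_\varepsilon)\ge\underline d(\mathcal A)+\underline d(\mathcal S_\varepsilon)-1$. So by (S) we may assume $\mathcal A\subset\mathcal S_\varepsilon$. Set
$$\Psi_N=\sum_{n\le N}2e_n,\qquad F_N=\frac1{\Psi_N}\sum_{n\le N,\ n\in\mathcal A}1_{B_n}.$$
For $m<n$, the set $B_m\cap B_n$ has length at most $2e_n$, and is empty unless $|c_n-c_m|<2e_m$. By (8) and summation by parts,
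$$\sum_{n\in\mathcal A,\ m<n\le N}|B_m\cap B_n|\le\frac{4e_m}\varepsilon\Psi_N .$$
Hence $\|F_N\|_2^2\le1/\Psi_N+4/\varepsilon$. The $F_N$ are supported in a fixed bounded interval. Let $F\geq 0$ be a weak $L^2$ limit of a subsequence.

Summation by parts also shows that averaging a bounded sequence with the weights $e_n$ does not decrease its lower Cesàro limit, and preserves its Cesàro limit when that exists. The first fact gives $\int F\ge\underline d(\mathcal A)$. The second, with (E), shows that the measures $\Psi_N^{-1}\sum_{n\le N}1_{B_n}\,dx$ converge weakly to $\mu$. So $F\le\rho$ almost everywhere.

Outside the limsup set, $F_N\to0$ pointwise, so $F=0$ almost everywhere there by Egorov's theorem. The limsup set therefore has $\mu$-measure at least $\int F$. ∎

By Theorem 2, points of $E_s$ are approximated by the critical orbit at a precise rate. The usual method of subtracting a smaller limsup set fails here, because all exponential rates give the same convergence condition on $g$. Instead we delete the points that are approximated too well, collapse the resulting gaps, and apply mass transference in the quotient. For exact approximation by well-distributed systems of points in other settings, see [TTWW].

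**Proposition 10.** Let $0<r_{n+1}\le\theta r_n$ with $\theta<1$. Put $\kappa=(1-\theta)/2$ and
$$X=\Big\{x:\ \kappa\le\liminf_n\frac{|x-c_n|}{r_n}\le1\Big\}.$$
Let $U$ be a nondegenerate compact interval.

(a) If the critical orbit is dense in $U$, then $X\cap U$ is uncountable.

(b) If the critical orbit is well spread, $\rho>0$ on $U$, and $g$ is a gauge with $\sum g(r_n)=\infty$, then $\mathcal H^g(X\cap U)=\infty$.

*Proof.* **Deleting balls.** Choose $m_0$ so large that the compact set
$$K=U\setminus\bigcup_{m\ge m_0}B(c_m,\kappa r_m)$$
has positive measure. Let $K^*$ consist of the $x\in K\cap\operatorname{int}U$ that differ from all $c_m$ and $c_m\pm\kappa r_m$ and satisfy $|x-c_m|/r_m\to\infty$. By Borel–Cantelli, $|K\setminus K^*|=0$.

Call $n$ *good* if $|K\cap B(c_n,r_n)|\ge r_n$. For $M\ge m_0$ put
$$\mathcal A_M=\{n\ge M:\ |c_n-c_m|\ge2r_m\text{ for all }M\le m<n\}.$$
We claim:

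$(*)$ *For fixed $x\in K^*$ and $M$, every $n\in\mathcal A_M$ with $c_n$ sufficiently close to $x$ is good.*

Such an $n$ is large, because $x$ is not on the orbit. So $B(c_n,r_n)$ lies in $U$ and misses the finitely many deleted balls with $m<M$, which are at positive distance from $x$. It misses those with $M\le m<n$, because $r_n+\kappa r_m<2r_m$. The deleted balls with $m\ge n$ have total length at most $2\kappa r_n/(1-\theta)=r_n$. This proves $(*)$.

**Collapsing the gaps.** Let $\Phi(x)=|K\cap(-\infty,x]|$ and $Y=[0,|K|]$. The map $\Phi$ is nondecreasing, 1-Lipschitz and locally constant off $K$. Thus $\Phi(K)=Y$, and $\Phi$ maps subsets of full measure in $K$ onto subsets of full measure in $Y$.

For good $n$, the set $\Phi(B(c_n,r_n))$ is an interval of length between $r_n$ and $2r_n$. Its midpoint $y_n$ satisfies
$$|y_n-\Phi(c_n)|\le r_n,\qquad\overline B(y_n,r_n/3)\subset\Phi(B(c_n,r_n)).\tag{9}$$
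Put $Y'=\limsup_{n\text{ good}}\overline B(y_n,r_n/3)$.

All but countably many $y\in Y$ have exactly one preimage under $\Phi$, and that preimage lies in $K$. If moreover $y\in Y'$, then by (9) the preimage lies in infinitely many $B(c_n,r_n)$, hence in $X\cap U$. So $\Phi(X\cap U)$ contains $Y'$ up to a countable set. Since $\Phi$ does not increase $\mathcal H^g$, it suffices to prove (a) and (b) for $Y'$.

**Proof of (a).** Fix $x\in K^*$, and choose $M\geq m_0$ with $|x-c_m|\ge2r_m/\kappa$ for all $m\ge M$.

Take any $n\ge M$. If $n\notin\mathcal A_M$, pass to an index $n'\in[M,n)$ with $|c_n-c_{n'}|<2r_{n'}$, and repeat. The process ends at some $m\in\mathcal A_M$ with
$$|c_n-c_m|\le\frac{2r_m}{1-\theta}=\frac{r_m}\kappa\le\frac12|x-c_m|.$$
Thus $|x-c_m|\le2|x-c_n|$. By density of the orbit and $(*)$, $x$ is a limit of points $c_m$ with $m$ good and $m\to\infty$.

By (9), every tail of the sequence $(y_n)_{n\text{ good}}$ accumulates at every point of $\Phi(K^*)$, and is therefore dense in $Y$. So $Y'$ contains a dense $G_\delta$ subset of $Y$ and is uncountable.

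**Proof of (b).** We have $g(r)/r\to\infty$ as $r\to0$, since otherwise $\sum g(r_n)$ would converge. Hence $\mathcal H^g(Y)=\infty$, and $e_n=g(r_n)/6$ exceeds $r_n$ for large $n$.

By (8),
$$\underline d(\mathcal A_M)\ge\underline d(\mathcal S_\varepsilon)-\frac4\varepsilon\sum_{m\ge M}r_m .$$
So (S) gives $\underline d(\mathcal A_M)\to1$ as $M\to\infty$. Apply Lemma 9 and use $\rho>0$ on $U$. For Lebesgue almost every $x\in K^*$ there is then an $M$ such that $|x-c_n|<e_n$ for infinitely many $n\in\mathcal A_M$.

By $(*)$ and (9), all sufficiently large such $n$ are good and satisfy
$$|\Phi(x)-y_n|<e_n+r_n\le g(r_n)/3\le g(r_n/3).$$
So almost every point of $Y$ lies in infinitely many $\overline B(y_n,g(r_n/3))$ with $n$ good. The Mass Transference Principle gives $\mathcal H^g(Y')=\mathcal H^g(Y)=\infty$. ∎

## 6. Proofs of Theorems 3 and 4

**Proof of Theorem 3.** The convergent case is Theorem 1(b). By Proposition 7, it suffices to prove the divergent case for each unimodal map with well spread critical orbit.

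Let $g$ be divergent. Since $\rho$ is continuous off a countable set, an open set $U$ with $\mu(U)>0$ contains a nondegenerate compact interval on which $\rho>0$. We apply Proposition 10(b) on that interval.

For $0<s\le k$, take $r_n=D_n^{-1/s}$. Then $r_{n+1}\le\lambda^{-1/s}r_n$, and $r_n\ge\Lambda^{-n/s}$ gives $\sum g(r_n)=\infty$. Every $x\in X$ satisfies
$$0<\liminf_n D_n|x-c_n|^s<\infty.$$
By Theorem 2(b), $X\setminus\{c_n:n\ge1\}\subset E_s$. Hence $\mathcal H^g(E_s\cap U)=\infty$.

For $s=0$, divide $\mathbb N$ into consecutive finite blocks such that the sum of $g(e^{-jn})$ over $n$ in the $j$-th block is at least $1$. This is possible because $g$ is divergent. Put $r_n=e^{-jn}$ on the $j$-th block. Then $r_{n+1}\le r_n/e$ and $\sum g(r_n)=\infty$. Also $D_nr_n^{s'}\to0$ for every $s'>0$. So $X\subset E_0$ by Theorem 2(b), and $\mathcal H^g(E_0\cap U)=\infty$.

The assertions for $N_1$ and $N_k$ follow, since both contain $E_0$.

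It remains to check that almost every tent parameter is transversal. For each itinerary, $c_n(t)$ is a polynomial with leading term $\pm t^n/2$. So relations $c_n=c_m$ with $n>m\ge0$ hold for only countably many $t$.

For every other $t$, the branches being affine, Theorem 1(a) gives $\rho=\sum_{n\ge1}J(c_n)1_{[c_n,\infty)}$. Since $\rho$ vanishes to the right of $1$, we have $\sum J(c_n)=0$. Using (2) and $(\partial_tf_t)(c_j)=c_{j+1}/t$, we obtain
$$1=\int_0^1\rho=-\sum_{n\ge1}c_nJ(c_n)=-J(c_1)\,t\,\Theta(t).$$
Hence $\Theta(t)\ne0$. ∎

**Proof of Theorem 4.** (a) Apply Proposition 10(a) on a compact subinterval of $U$, with $r_n=D_n^{-1/s}$ if $s>0$ and $r_n=e^{-n^2}$ if $s=0$. As above, all but countably many points of $X$ lie in $E_s$.

(b) The set $\Omega$ is forward invariant, so it contains $c_n$ for all large $n$. These points are distinct and every tail of them is dense in $\Omega$. Hence $\Omega$ is perfect, and $\Omega\cap\limsup B(c_n,e^{-n^2})$ is a dense $G_\delta$ subset of $\Omega$. By Theorem 2(b) it lies in $E_0$.

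If the orbit is dense in an interval, then $\Omega$ contains that interval, and so $E_0$ is residual in it. By Baire's theorem, every countable cover of $E_0$ has a member that is dense in some interval, and that member has upper box dimension one. Thus $E_0$ and $N_1$ have packing dimension one. ∎
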